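\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\HP}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\Zp}{\Z^2_{\mathrm{prim}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Periodic orbits of a Poincar\'e map for the horocycle flow and primitive lattice points}
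\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonanno, Del Vigna and Isola classified the periodic orbits of a Poincar\'e map $\PPP_h$ for the horocycle flow on the modular surface, and computed their periods. We give a short proof of their theorem from the definition of $\PPP_h$ and B\'ezout's identity. In linear coordinates, a periodic orbit consists of the primitive lattice points under a hyperbola. The equidistribution of these orbits then follows from one M\"obius inversion, with the same error term as in the original work.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The dynamics of horocycles on hyperbolic surfaces has been studied since the work of G. Hedlund in the 1930s (\cite{hedlund}). A basic tool is the correspondence between horocycles in the hyperbolic plane $\HP$ and non-zero vectors of $\R^2$ up to sign, under which M\"obius transformations become linear maps. This duality enters H. Furstenberg's proof of unique ergodicity (\cite{furst}), and F. Ledrappier used it in the opposite direction to study orbits of lattices in the plane (\cite{ledr}). An account can be found in \cite[Section 4]{mau-sch}.

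On the modular surface $\MMM:=PSL(2,\Z)\backslash\HP$ the closed horocycles form a one-parameter family, and P. Sarnak proved that the long ones equidistribute (\cite{sarnak}). J. Athreya and Y. Cheung (\cite{ath-che}) realised the Boca-Cobeli-Zaharescu map as a first return map of the horocycle flow, and described its periodic orbits by means of primitive lattice vectors. G. Panti extended their method to sections which move with time (\cite{panti}).

C. Bonanno, A. Del Vigna and S. Isola (\cite{bdi}) considered instead the section given by the edges of the Farey tessellation, which is familiar from the coding of geodesics (\cite{series}). Its first return map $\PPP_h$ preserves an infinite measure $\nu$. Their main theorem (\cite[Theorem 5.8]{bdi}; we always refer to the arXiv version) determines all the periodic points of $\PPP_h$, their orbits and their periods. The proof uses a case-by-case description of the map, and a coding by the Stern-Brocot tree of the edges crossed by a horocycle.

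The purpose of this note is to show that the duality recalled above replaces both ingredients. A periodic orbit of $\PPP_h$ is the intersection of a closed horocycle with the section, and this set can be found without computing a single value of the map. Once the horocycle is written as a vector, it is enough to know that $SL(2,\Z)$ acts transitively on primitive integer vectors. The tools are classical, and the use of primitive vectors is in the spirit of \cite[Section 4]{ath-che}. Our contribution is their application to $\PPP_h$.

Section \ref{sec:facts} recalls the definition of $\PPP_h$. In Section \ref{sec:periodic} we prove the classification in full (Theorem \ref{thm-periodic}) and deduce the equidistribution of the periodic orbits (Theorem \ref{thm-equid}). No result of \cite{bdi} is used. In Section \ref{sec:relations} we compare the proofs, and show that equidistribution needs a hypothesis on the test sets which is missing from the statement in \cite{bdi}. Finally, Appendix \ref{app:order} recovers the order in which the points of a periodic orbit are visited.

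\section{Preliminaries from hyperbolic geometry} \label{sec:facts}

We write $\N=\set{1,2,\dots}$ and $\R^+=(0,\infty)$. Elements of $\R^2$ are regarded as column vectors, and $\Zp$ is the set of integer vectors with coprime entries.

\subsection{The horocycle flow on $S\HP$}

As usual (see \cite[Chapters 9 and 11]{eins-book}), we identify $g\in PSL(2,\R)$ with the image under $g$ of the upward unit vector at $i$. The (positive) horocycle flow on the unit tangent bundle $S\HP$ is then
\[
g\mapsto g\,u_s\, ,\qquad u_s:=\begin{pmatrix}1&s\\0&1\end{pmatrix},
\]
and it descends to $S\MMM=PSL(2,\Z)\backslash PSL(2,\R)$. Let $g=\left(\begin{smallmatrix}p&p'\\ q&q'\end{smallmatrix}\right)$. If $q=0$, the orbit of $g$ consists of the upward vectors along a horizontal line. If $q\neq0$, the base point of $gu_s$ is
\begin{equation}\label{base-point}
g(s+i)=\frac pq-\frac{1}{q^2\,(s+q'/q+i)}\, .
\end{equation}
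As $s$ decreases, this point runs clockwise along the circle of Euclidean radius $r$ tangent to $\R$ at $\gamma$, where
\begin{equation}\label{gamma-r}
\gamma=\frac pq\, ,\qquad r=\frac1{2q^2}\, .
\end{equation}
The orbit of $g$ consists of the inward unit normals to this circle.

\subsection{The Poincar\'e map} \label{sec:poinc-map}

Let $\III_0$ be the positive imaginary axis. Its images under $PSL(2,\Z)$ are the edges of the Farey tessellation of $\HP$ by ideal triangles with vertices in $\Q\cup\set{\infty}$ (see \cite{series}). Distinct edges are disjoint, and a compact subset of $\HP$ meets finitely many of them. The only non-trivial element of $PSL(2,\Z)$ preserving $\III_0$ is $z\mapsto-1/z$, which exchanges its two sides. Hence the unit vectors based on $\III_0$ and pointing strictly to the right project injectively to $S\MMM$. Their image $\CCC$ is the section used in \cite{bdi}.

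The circle with parameters $(\gamma,r)$ has two such vectors among its inward normals if $0<\gamma<r$, one if $\gamma=r$, and none otherwise. We label them by $\eps=-1$ for the lower one and $\eps=+1$ for the upper one, and by $\eps=0$ if there is only one. This identifies $\CCC$ with
\[
\WW:=\set{(\gamma,r,\pm1)\, :\, 0<\gamma<r}\cup\set{(\gamma,r,0)\, :\, 0<\gamma=r}.
\]

\begin{defn}
The map $\PPP_h:\WW\to\WW$ sends a point of $\CCC$ to its first return to $\CCC$ under the horocycle flow on $S\MMM$ in negative time.
\end{defn}

\noindent
A horocycle meets each edge at most twice, so an orbit visits $\CCC$ finitely often in any bounded time interval. Thus a closed orbit of the flow contains finitely many points of $\CCC$, and $\PPP_h$ permutes them cyclically. Conversely, the flow orbit of a periodic point is closed. This gives the only property of the map that we need.
\begin{itemize}
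\item[(P)] \emph{A point of $\WW$ is periodic for $\PPP_h$ if and only if its flow orbit in $S\MMM$ is closed. In this case its $\PPP_h$-orbit consists of all the points of $\WW$ on that flow orbit.}
\end{itemize}

\section{Closed horocycles and primitive lattice points} \label{sec:periodic}

By \eqref{gamma-r}, a point $w=(\gamma,r,\eps)\in\WW$ is represented by a matrix $g_w\in SL(2,\R)$ with first column
\[
v(w):=\frac1{\sqrt{2r}}\begin{pmatrix}\gamma\\1\end{pmatrix}.
\]
In this notation the classical duality takes the following form.

\begin{lem}\label{lem:duality}
Two points $w,w'\in\WW$ lie on the same flow orbit in $S\MMM$ if and only if $v(w')=\Gamma\, v(w)$ for some $\Gamma\in SL(2,\Z)$.
\end{lem}

\begin{proof}
Since $-I\in SL(2,\Z)$, the points lie on the same orbit if and only if $g_{w'}=\Gamma g_wu_s$ for some $\Gamma\in SL(2,\Z)$ and $s\in\R$. The matrices $u_s$ form the stabiliser of $(1,0)$ in $SL(2,\R)$. Hence, given $\Gamma$, such an $s$ exists exactly when $g_{w'}$ and $\Gamma g_w$ have the same first column.
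\end{proof}

\subsection{Periodic orbits of $\PPP_h$}

For a real number $R\ge1$ let
\[
\OOO_R:=\set{\left(\frac mn,\frac R{n^2},\pm1\right)\, :\, mn<R}\cup\set{\left(\frac mn,\frac R{n^2},0\right)\, :\, mn=R},
\]
where $m,n$ range over coprime positive integers. This set contains the point $(1,R,-1)$, which for $R=1$ is to be read as $(1,1,0)$.

\begin{thm}[{\cite[Theorem 5.8]{bdi}}]\label{thm-periodic}
A point $w=(\gamma,r,\eps)\in\WW$ is periodic for $\PPP_h$ if and only if $\gamma\in\Q$. If $\gamma=a/b$ with $a,b\in\N$ coprime, the orbit of $w$ is $\OOO_R$ with $R=rb^2$, so it contains $(1,rb^2,-1)$. For every $R\ge1$ the point $(1,R,-1)$ has minimal period
\[
\per(R)=2\cdot\#\set{(m,n)\in\N^2\, :\, \gcd(m,n)=1,\ mn<R}+\#\set{(m,n)\in\N^2\, :\, \gcd(m,n)=1,\ mn=R}.
\]
\end{thm}

\begin{proof}
Write $v(w)=(p,q)$. The flow orbit of $w$ closes at time $s$ if and only if the matrix
\[
g_w\,u_s\,g_w^{-1}=I+s\begin{pmatrix}p\\q\end{pmatrix}\begin{pmatrix}-q&p\end{pmatrix}=I+\frac s{2r}\begin{pmatrix}-\gamma&\gamma^2\\-1&\gamma\end{pmatrix}
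\]
has integer entries. If this happens for some $s\ne0$, the bottom row shows that $\gamma\in\Q$. If $\gamma=a/b$, it happens for $s=2rb^2$. By (P), the first statement follows.

Now let $\gamma=a/b$ in lowest terms, and let $R=rb^2\ge ab\ge1$. Then $\sqrt{2R}\,v(w)=(a,b)$. By B\'ezout's identity the first columns of the matrices in $SL(2,\Z)$ are exactly the primitive vectors, so the $SL(2,\Z)$-orbit of $(a,b)$ is $\Zp$. By (P) and Lemma \ref{lem:duality}, the $\PPP_h$-orbit of $w$ is therefore
\begin{equation}\label{orbit-lattice}
\set{w'\in\WW\, :\, \sqrt{2R}\,v(w')\in\Zp}.
\end{equation}
For $w'=(\gamma',r',\eps')$, the equality $\sqrt{2R}\,v(w')=(m,n)$ means that $m,n>0$, $\gamma'=m/n$ and $r'=R/n^2$. The conditions $\gamma'<r'$ and $\gamma'=r'$ in the definition of $\WW$ become $mn<R$ and $mn=R$. Hence the set \eqref{orbit-lattice} is $\OOO_R$, and the period is its cardinality.
\end{proof}

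\begin{rem}
The proof did not require that non-closed orbits return to $\CCC$, but this is easy to check. If $\gamma\notin\Q$, the point \eqref{base-point} tends as $s\to\pm\infty$ to $\gamma$, which lies in the closure of no Farey triangle. So it meets edges at arbitrarily large positive and negative times. At such times the vector is not tangent to the edge, because its geodesic ends at the irrational point $\gamma$. Hence it projects to a point of $\CCC$. Thus $\PPP_h$ is defined on all of $\WW$ and is invertible.
\end{rem}

\subsection{Distribution of periodic orbits}

Let $\nu$ be the measure on $\WW$ equal to $r^{-2}\,d\gamma\,dr$ on each of the sheets $\set{\eps=\pm1}$ and vanishing on $\set{\eps=0}$. This is the invariant measure of \cite{bdi}, although we shall not use its invariance. The map $v$ is a diffeomorphism from each sheet onto the region $\set{p,q>0,\ pq<1/2}$. By \eqref{gamma-r} it turns $\nu$ into a multiple of the Lebesgue measure $|\cdot|$:
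\begin{equation}\label{measure}
r^{-2}\,d\gamma\,dr=4q^4\cdot\frac1q\cdot\frac1{q^3}\,dp\,dq=4\,dp\,dq\, .
\end{equation}
In view of \eqref{orbit-lattice}, it remains to recall that $\Zp$ has density $6/\pi^2$ (cf. \cite[Theorem 459]{hardy-wright}, which is used in a similar way in \cite[Section 2]{panti}). We include the standard proof.

\begin{lem}\label{lem:count}
Let $E\subset\R^+\times\R^+$ be a bounded set with $|\partial E|=0$. Then
\[
\#\left(\Zp\cap TE\right)=\frac6{\pi^2}\,|E|\,T^2+o(T^2)\, ,\qquad T\to\infty\, .
\]
If $\partial E$ is contained in finitely many arcs of finite length, the error is $O(T\log T)$.
\end{lem}

\begin{proof}
Let $E\subset(0,K]^2$ and $N(T):=\#(\Z^2\cap TE)$. Then $N(T)\le K^2T^2$ for all $T>0$, and $N(T)/T^2\to|E|$ because the indicator function of $E$ is Riemann integrable. M\"obius inversion gives
\[
\#\left(\Zp\cap TE\right)=\sum_{d\le KT}\mu(d)\,N(T/d)\, .
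\]
After division by $T^2$, the first claim follows from dominated convergence and $\sum_d\mu(d)/d^2=6/\pi^2$. Under the additional assumption, for $T\ge1/K$ the boundary of $TE$ meets $O(T)$ squares of the unit grid, so $N(T)=|E|T^2+O(T)$ in this range. The resulting errors $O(T/d)$ add up to $O(T\log T)$, and extending the sum of the main terms to all $d$ changes it by $O(T)$.
\end{proof}

\begin{defn}
A set $A\subset\WW$ is \emph{admissible} if the two plane sets $E_\pm(A):=v(A\cap\set{\eps=\pm1})$ are bounded and have boundary of zero area.
\end{defn}

\noindent
Every relatively compact set with $\nu$-null boundary is admissible. So is every \emph{rectangle}, by which we mean the part of $\WW$ where $\gamma_1<\gamma<\gamma_2$, $r_1<r<r_2$ and $\eps$ takes prescribed values, with $\gamma_i,r_i\in\R^+$. Indeed, for a rectangle each set $E_\pm$ is either empty or the intersection of a trapezoid with $\set{pq<1/2}$.

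\begin{thm}[{cf. \cite[Theorem 5.11]{bdi}}]\label{thm-equid}
For every admissible set $A\subset\WW$,
\[
\#(\OOO_R\cap A)=\frac3{\pi^2}\,\nu(A)\,R+o(R)\, ,\qquad R\to\infty\, .
\]
The error is $O(\sqrt R\,\log R)$ if the boundaries of $E_\pm(A)$ are contained in finitely many arcs of finite length, and in particular if $A$ is a rectangle. Consequently, if $A$ and $B$ are admissible and $\nu(B)>0$, then
\[
\lim_{R\to\infty}\frac{\#(\OOO_R\cap A)}{\#(\OOO_R\cap B)}=\frac{\nu(A)}{\nu(B)}\, .
\]
\end{thm}

\begin{proof}
The equation $mn=R$ has at most $2\sqrt R$ solutions in $\N^2$, so the points with $\eps=0$ are absorbed in the error term. By \eqref{orbit-lattice}, the other points of $\OOO_R\cap A$ correspond, sheet by sheet, to the primitive vectors in $\sqrt{2R}\,E_\pm(A)$. Apply Lemma \ref{lem:count} with $T=\sqrt{2R}$, and note that $|E_+(A)|+|E_-(A)|=\nu(A)/4$ by \eqref{measure}.
\end{proof}

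\begin{rem}
The same inversion gives the growth of the period found in \cite[Proposition 5.10]{bdi}. For $X\ge1$, the number of $(m,n)\in\N^2$ with $mn\le X$ is $D(X)=\sum_{m\le X}\lfloor X/m\rfloor=X\log X+O(X)$. Therefore
\[
\per(R)=2\sum_{d\le\sqrt R}\mu(d)\,D(R/d^2)+O(\sqrt R)=\frac{12}{\pi^2}\,R\log R+O(R)\, .
\]
\end{rem}

\section{Relations with \cite{bdi}} \label{sec:relations}

In \cite{bdi} the rationality of periodic points (Proposition 5.4) is derived from three tables, which describe $\PPP_h$ in fifteen cases. The orbits are then found by fixing a horocycle and listing the Farey edges that it crosses. This takes four lemmas: a transformation rule for the radius (Lemma 4.1), an inductive coding of the edges by reversed Stern-Brocot words (Lemma 5.5), an inductive formula for the matrix of a reversed word (Lemma 2.3 and Appendix A), and an intersection criterion for each edge (Lemma 5.6). In Remark 5.9 the authors also interpret the period as the number of crossings of a horizontal horocycle with Farey arcs.

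Here the edge $\III_0$ stays fixed and the group moves the horocycle. The only intersection criterion is then the inequality $\gamma\le r$ which defines $\WW$. Moreover, the image of a horocycle is determined by the image of one vector, so the matrices never have to be listed or written as words. For equidistribution, \cite{bdi} uses estimates for the Legendre totient function, and treats separately the rectangles which are cut by the line $r=\gamma$. In the coordinates $(p,q)$ both cases are covered by Lemma \ref{lem:count}.

There is one difference between the statements. The ratio limit is asserted in \cite[Theorem 5.11]{bdi} for all measurable sets of finite positive measure, while the counting there is carried out for rectangles. In that generality the assertion is false, and neither condition in the definition of admissibility can be omitted. To see this, let $B\subset\set{\gamma<1}$ be a rectangle with $\nu(B)>0$.
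\begin{enumerate}
\item[(i)] The set $A=B\cap\set{\gamma\notin\Q}$ is relatively compact and $\nu(A)=\nu(B)$. It contains no periodic point, so the ratio tends to $0$.
\item[(ii)] The set $A=B\cup\set{\gamma\in\N}$ has null boundary and $\nu(A)=\nu(B)$. Besides $\OOO_R\cap B$, it contains the $2R+O(1)$ points of $\OOO_R$ with $n=1$. So the ratio tends to $1+2\pi^2/(3\nu(B))$.
\end{enumerate}
Theorem \ref{thm-equid} contains the result for rectangles, with the constant and the error term obtained in \cite{bdi}.

\appendix

\section{The order of the points in a periodic orbit} \label{app:order}

This appendix is not needed for the results above. The \emph{permuted Stern-Brocot tree}, or Calkin-Wilf tree, has root $1/1$, and the left and right daughters of $a/b$ are $a/(a+b)$ and $(a+b)/b$. By the subtractive Euclidean algorithm, every positive reduced fraction occurs in it exactly once (\cite{calkin-wilf}). The algorithm of \cite[Appendix C]{bdi} amounts to a depth-first traversal of the part of this tree where $ab\le R$. We derive it using the horizontal horocycle of \cite[Remark 5.9]{bdi}.

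Fix $R\ge1$ and write $w^\eps_{a,b}:=(a/b,R/b^2,\eps)$. Define a finite list $\Lambda(a,b)$ as follows. It is empty if $ab>R$, it consists of $w^0_{a,b}$ if $ab=R$, and if $ab<R$ it is the concatenation
\[
w^{-1}_{a,b}\, ,\quad\Lambda(a,a+b)\, ,\quad\Lambda(a+b,b)\, ,\quad w^{+1}_{a,b}\, .
\]

\begin{prop}
The list $\Lambda(1,1)$ gives the points of $\OOO_R$ in the cyclic order in which $\PPP_h$ visits them.
\end{prop}

\begin{proof}
The product $ab$ increases strictly down the tree, so $\Lambda(1,1)$ contains each point of $\OOO_R$ once. Let $g_t$ be the upward unit vector at $z_t=-t+i/(2R)$. Then $g_t=g_0u_{-2Rt}$, and as $t$ runs through $[0,1)$ its projection to $S\MMM$ goes once around a closed orbit in negative time. As a matrix, $g_t$ has first column $(1,0)/\sqrt{2R}$.

Attach to each vertex $a/b$ a matrix $\Gamma_{a,b}=\left(\begin{smallmatrix}a&a'\\ b&b'\end{smallmatrix}\right)\in SL(2,\Z)$, starting from $\Gamma_{1,1}=\left(\begin{smallmatrix}1&0\\ 1&1\end{smallmatrix}\right)$. For the left daughter add the first row to the second, and for the right daughter add the second row to the first. By \eqref{gamma-r}, the point $\Gamma_{a,b}(z_t)$ runs clockwise along the circle with parameters $(a/b,R/b^2)$. Let $J_{a,b}$ be the set of times $t\in\R$ at which $\Real\Gamma_{a,b}(z_t)\le0$. It is empty if $ab>R$, and it consists of the time of a visit to $w^0_{a,b}$ if $ab=R$. If $ab<R$, it is an interval which begins with a visit to $w^{-1}_{a,b}$ and ends with a visit to $w^{+1}_{a,b}$.

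For $z=x+iy\in\HP$, the inequality $\Real\Gamma_{a,b}(z)\le0$ reads
\[
(ax+a')(bx+b')+ab\,y^2\le0\, ,
\]
and defines the half-disc with diameter $[-b'/b,-a'/a]$. For the root the diameter is $[-1,0]$, so $J_{1,1}\subset(0,1)$. The diameters for the two daughters of $a/b$ are obtained by cutting that of $a/b$ at $-(a'+b')/(a+b)$, and the left daughter receives the right-hand piece. Since $z_t$ moves to the left, $J_{a,a+b}$ precedes $J_{a+b,b}$, and both lie in the interior of $J_{a,b}$. This is the recursion which defines $\Lambda$.
\end{proof}

\end{document}
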